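\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ecf}{E_{\rm cf}}
\newcommand{\Eqq}{E_{\rm qq}}
\begin{document}

\title{Exact Sum Rules and Isotope Effect for the $\Delta J$=0 Excitation in Dense Hydrogens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The $\Delta J$=0 Raman excitation of compressed H$_2$ and D$_2$ has been reported to be isotope independent and assigned to a crystal field acting on single molecules. We derive laws for this band that hold in the interacting solid. When $J$ is a good quantum number, its first frequency moment is exactly $-\frac{9}{25}(\Ecf+2\Eqq)$, where $\Ecf$ and $\Eqq$ are the crystal-field and quadrupolar energies, for any lattice, {\it ortho-para} ratio and orientational order. The same moment fixes the shift of the S$_0$(1) roton, with a coefficient that changes only from 1 to 49/48 between the two mechanisms. Concentration and polarization distinguish the mechanisms. For a molecule in a second-rank field of any symmetry we also bound the isotope effect to all orders in $J$ mixing: it is below 3.7 cm$^{-1}$ for first-order splittings up to 75 cm$^{-1}$. It is not zero, however. In an axial field it can change sign, and it can reach 7--8\% at 150 cm$^{-1}$.
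\end{abstract}
\maketitle

Solid hydrogen is the simplest crystal made of quantum rotors. Its molecules keep their angular momentum $J$ over a wide range of density, and replacing H by D halves the rotational constant $B$ while leaving the forces almost unchanged \cite{Silvera,VK}. The isotope ratio of a Raman frequency therefore identifies the motion behind it. It is $\sqrt2$ for a vibration, and 2 for the rotons S$_0$(0) and S$_0$(1), which lie near $6B$ and $10B$. Transitions with $\Delta J$=0 are also allowed. They cost no energy in a free molecule, so their whole Raman shift comes from the surroundings.

At ambient pressure these transitions are known as the lines of isolated $J$=1 pairs \cite{Pairs} and as the librons of the ordered $J$=1 solid \cite{Librons,TwoLibron}. Under pressure they were calculated numerically for a single hindered rotor by Cooke {\it et al.} \cite{Cooke}. Dalladay-Simpson {\it et al.} \cite{DS} observed them in H$_2$ and resolved a fine structure in dilute samples. Feng {\it et al.} \cite{Feng} followed this ``zero roton'' in H$_2$, D$_2$ and their mixture, to about 75 cm$^{-1}$ at 50 GPa and 150 cm$^{-1}$ above a megabar. They found no apparent isotope dependence and explained this by the equal kinetic energies of the $J$=1 sublevels.

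That explanation leaves two questions. It is of first order in the field, although the observed frequencies reach $5B$ in D$_2$. It also treats the molecules as independent, although a fraction $x$ between 1/3 and 3/4 of them initially have $J$=1 and interact through their quadrupole moments. Neither pair theory nor libron theory covers such a concentrated, disordered solid.

In this Letter we address both questions analytically. We derive sum rules for the zero roton that hold at every concentration, and use them to relate it to the ordinary rotons with no adjustable parameter. We then replace the statement of mass independence by a formula with a proven error bound. Moment analysis of rotational Raman bands goes back to Gordon \cite{Gordon}, the link between a first moment and an interaction energy is familiar from magnets \cite{HB}, and Harris used high-temperature moments for NMR in solid hydrogen \cite{HarrisNMR}. The axial rotor series is classical \cite{Flammer}, and virtual $J$=3 corrections to pairs and librons have been treated perturbatively \cite{HarrisPair,HBM}. To our knowledge Eqs.~(\ref{eq:MZ})--(\ref{eq:pol}) and the bounds (\ref{eq:mass}) and (\ref{eq:iso}) are new.

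All proofs are given in the Supplementary Materials below. We set $\hbar=k_B=1$ and consider rigid molecules with axes ${\bf n}_i$ at arbitrary fixed positions:
\begin{gather}
H=\sum_i B_i{\bf J}_i^2+U,\quad U=\sum_i u_i({\bf n}_i)+\sum_{i<j}V_{ij},\nonumber\\
V_{ij}=\tfrac{25}{6}\Gamma_{ij}\sum_{\mu=-2}^{2}k_\mu C_\mu({\bf n}_i)^*C_\mu({\bf n}_j).
\label{eq:H}
\end{gather}
The crystal fields $u_i$ are any even functions of zero angular mean and may differ from site to site. The quadrupolar coupling $V_{ij}$ is written in the frame of the bond, with $C_\mu=\sqrt{4\pi/5}\,Y_{2\mu}$ and $k_\mu=(1,-4,6,-4,1)$. Its strength $\Gamma_{ij}$ may depend on distance in any way. Light couples to $\sum_iC_\mu({\bf n}_i)$. Unless stated otherwise, intensities are summed over the five values of $\mu$, as in a powder.

We first take $J$ to be a good quantum number, with $N_1$ molecules in $J$=1 and the rest in $J$=0. This is the leading order in $U/B$, and it involves no expansion in $U/T$ or $x$. The zero roton is then governed by $\bar U$, the projection of $U$ on these states. Since $\bar U$ contains no mass, the entire line shape is isotope independent at equal couplings and equal $x$.

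Let $I_Z(\omega)$ be this line shape, with $\omega<0$ on the anti-Stokes side. Let $\Ecf$ and $\Eqq$ be the mean values of the two sums in $U$. In every stationary state, thermal or not,
\begin{equation}
M_Z\equiv\int\omega I_Z(\omega)\,d\omega=-\frac{9}{25}\left(\Ecf+2\Eqq\right).
\label{eq:MZ}
\end{equation}
Light scattered by different molecules interferes, and this normally brings unknown correlation functions into a sum rule. Here they cancel by symmetry. The weight $\omega$ also suppresses the part of the spectrum hidden under the laser line.

The ordinary rotons obey companion rules. For a pure isotope let $I_0$, $I_1$ be the areas of S$_0$(0), S$_0$(1), and $\omega_0$, $\omega_1$ their centers of gravity. Then $I_1=3N_1/5$ and
\begin{equation}
\omega_0=6B,\qquad I_1(\omega_1-10B)=M_Z+\frac{18}{1225}\Eqq .
\label{eq:S}
\end{equation}
Eliminating $B$, and with it the bond length, gives
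\begin{equation}
\frac{M_Z}{I_1}=\kappa\left(\omega_1-\frac53\omega_0\right),\quad
\kappa=\frac{\Ecf+2\Eqq}{\Ecf+\frac{96}{49}\Eqq}.
\label{eq:univ}
\end{equation}
Thus $\kappa=1$ for a pure crystal field and $\kappa=49/48$ for pure quadrupolar coupling. It lies between these values whenever both energies are negative. The $\Delta J$=2 bands then predict the product of the zero roton's area and mean frequency to about 2\%, whatever its origin. Feng {\it et al.} noticed empirically that the zero roton tracks one interval of the S$_0$(0) triplet. Equation (\ref{eq:univ}) connects the two kinds of band without fitting any components. In addition, $-\frac53M_Z/I_1$ equals $(\Ecf+2\Eqq)/N_1$, so an orientational energy can be read from a spectrum without absolute calibration.

The two mechanisms respond differently to {\it ortho-para} conversion. Independent molecules in a fixed field give $M_Z\propto x$ and a line that does not move. Now take $u_i=0$, $\Gamma_{ij}\ge0$ and $T=0$, and place the $J$=1 molecules at random on an ideal hcp lattice of $N$ sites with nearest-neighbor coupling $\Gamma$. The configuration average of $M_Z/x^2$ is then a nonincreasing function of $x$, and
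\begin{equation}
\frac{24}{25}\Gamma\le\frac{M_Z}{Nx^2}\le\frac{36}{25}\sum_j\Gamma_{ij}\qquad(0<x\le1).
\label{eq:x}
\end{equation}
The moment thus scales with the number of $J$=1 bonds. This offers an explanation for the softening on conversion seen in Ref.~\cite{Feng}: $J$=0 molecules add nothing to $I_Z$, but they remove bonds.

In Ref.~\cite{DS}, conversion at 29 GPa weakened S$_0$(1) about 2.5 times and the $\Delta J$=0 band about 5 times. A fixed field requires equal factors, whereas our result lets $M_Z$ fall by up to $2.5^2=6.25$. This comparison is only indicative, because areas rather than moments were reported.

Polarization gives a sharper test. The channels $|\mu|=0,1,2$ about the $c$ axis have symmetries $A_{1g}$, $E_{1g}$, $E_{2g}$. Take the same random lattice, with nearest-neighbor coupling only and a hexagonal field that splits $J$=1 by $\Omega$. To leading order in $1/T$,
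\begin{equation}
\frac{M_Z}{N_1}=\frac{2}{25T}\times
\begin{cases}
81\,x\Gamma^2, & A_{1g},\\
172\,x\Gamma^2+\Omega^2, & E_{1g},\\
167\,x\Gamma^2, & E_{2g}.
\end{cases}
\label{eq:pol}
\end{equation}
The field appears only in $E_{1g}$, which is forbidden in backscattering along $c$. For this reason the mode was predicted to be invisible in the usual anvil-cell geometry \cite{Cooke}, and its detection was attributed to a large collection aperture \cite{DS}. By contrast, 248/420 (59\%) of the quadrupolar moment lies in the two allowed channels, and these remain active at every $T>0$. In a concentrated sample the band should therefore survive as the aperture is closed.

We now turn to the mass, which enters through $J$ mixing. Consider one odd-$J$ molecule in a static second-rank field of arbitrary symmetry. In its principal axes the field is
\[
u=\tfrac52\left(e_xn_x^2+e_yn_y^2+e_zn_z^2\right),\quad e_x+e_y+e_z=0 .
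\]
The $e_\alpha$ are the first-order shifts of the three $J$=1 sublevels. Put $\Omega=\max e_\alpha-\min e_\alpha$ and $s_k=\sum_\alpha e_\alpha^k$, and let ${\cal E}_\alpha$ be the exact levels. For $\Omega\le5B/2$ and any permutation $(\alpha,\beta,\gamma)$ of the axes,
\begin{gather}
{\cal E}_\alpha-{\cal E}_\beta=(e_\alpha-e_\beta)\left[1+\frac{3e_\gamma}{70B}-\frac{3s_2}{700B^2}\right]+R,\nonumber\\
|R|\le\Omega^4/(10B)^3 .
\label{eq:mass}
\end{gather}
The remainder $R$ includes all higher orders. With $B_{\rm H}=2B_{\rm D}$ and $\Omega\le5B_{\rm D}/2$, each line of the two isotopes in the same field satisfies
\begin{equation}
|\omega_{\rm H}-\omega_{\rm D}|\le\frac{\Omega^2}{140B_{\rm D}}+\frac{3\Omega^3}{1400B_{\rm D}^2}+\frac{9\Omega^4}{8000B_{\rm D}^3}.
\label{eq:iso}
\end{equation}
For the rounded value $B_{\rm D}=30$ cm$^{-1}$, this is below 0.8 cm$^{-1}$ at $\Omega=42$ cm$^{-1}$ and below 3.7 cm$^{-1}$ at $\Omega=75$ cm$^{-1}$. A single peak is therefore expected in H$_2$+D$_2$ over the measured range \cite{Feng}, even though $\Omega$ exceeds the $J$=1 kinetic energy of D$_2$. Because the bound holds at any site symmetry, a single peak is not evidence that the field is hexagonal.

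For an axial field Eq.~(\ref{eq:mass}) becomes
\[
\omega\simeq\Omega\left[1\pm\frac{\Omega}{70B}-\frac{\Omega^2}{350B^2}\right],
\]
with the upper sign when $m_J$=0 lies lowest. The coefficient 1/70 is small because the next odd level is $10B$ away and pushes both sublevels down, by $3\Omega^2/70B$ and $2\Omega^2/70B$.

Table \ref{tab} gives tighter enclosures that extend to the megabar frequencies. When $m_J$=0 is lowest, D$_2$ lies {\it above} H$_2$ at $\Omega=75$ cm$^{-1}$ and below it at 90 cm$^{-1}$, so the isotope effect passes through zero in between. At $\Omega=150$ cm$^{-1}$ it is about 3\% for this sign of the field and 7--8\% for the other. In very strong fields the known spheroidal asymptotics \cite{Flammer} give $\omega\simeq\sqrt{10B\Omega}$ for both signs, with ratio $\sqrt2$. The zero roton is thus the weak-field end of a librational branch, and its mass independence is approximate.

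\begin{table}[t]
\caption{Intervals containing the exact zero roton frequency in an axial second-rank field, from Eqs.~(\ref{eq:d}) and (\ref{eq:L}) with $B_{\rm H}=60$ and $B_{\rm D}=30$. All entries are in cm$^{-1}$ and are rounded outward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Lowest sublevel & $\Omega$ & H$_2$ & D$_2$\\ \hline
$m_J=0$ & 75 & 75.97--75.99 & 76.14--76.18\\
 & 90 & 91.29--91.31 & 91.16--91.24\\
 & 150 & 152.2--152.4 & 147.5--148.6\\ \hline
$m_J=\pm1$ & 75 & 73.35--73.36 & 71.20--71.24\\
 & 90 & 87.54--87.56 & 84.29--84.36\\
 & 150 & 142.4--142.5 & 132.0--132.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

These results are theoretical, and they cover two separate limits. Equations (\ref{eq:MZ})--(\ref{eq:pol}) treat the interactions exactly but omit $J$ mixing and thermal population of $J\ge2$. We have not bounded their corrections of relative order $U/B$, which need not be small at 50 GPa, so the cleanest test is cold H$_2$ at a few GPa. The model also omits nonquadrupolar pair anisotropy, interaction-induced polarizability and centrifugal distortion. The last adds a known offset to $\omega_1-\frac53\omega_0$, about $-4$ cm$^{-1}$ in H$_2$.

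Equations (\ref{eq:mass}) and (\ref{eq:iso}) treat $J$ mixing exactly, but for one molecule, and they compare the isotopes in the same second-rank field. Higher-rank fields, or a difference between the fields felt by H$_2$ and D$_2$, would add to the isotope effect. The interacting solid with strong $J$ mixing, as in phase II, remains unsolved.

The zero roton is therefore more tightly constrained than its apparent mass independence suggested. Its first moment measures the orientational energy and is tied to the position of S$_0$(1). Its isotope effect is small for a calculable reason and should become visible at the highest frequencies reached so far. Polarized spectra recorded during {\it ortho-para} conversion would test Eq.~(\ref{eq:univ}) and show how much of the excitation is collective.

\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

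{\it Sum rules.} Let $P$ project on the states with the given assignment of $J$=0 and 1, so that $\bar U=PUP$. The density matrix is assumed only to commute with $\bar U$. The operator $\sum_iC_\mu({\bf n}_i)P$ has three parts, for $J=1\to1$, $0\to2$ and $1\to3$. Call any one of them $X_\mu$. In first-order degenerate perturbation theory, the area of its band and the first moment about the free-rotor position are
\begin{equation}
I=\sum_\mu\langle X_\mu^\dagger X_\mu\rangle,\quad
M=\sum_\mu\langle X_\mu^\dagger(UX_\mu-X_\mu\bar U)\rangle .
\label{eq:def}
\end{equation}

For one molecule let $q_\mu$ and $h_\mu$ be the $1\to1$ and $1\to3$ parts of $C_\mu$. Let $f$ be an even function of zero mean and $\bar f$ its projection on $J$=1. Then
\begin{align}
\sum_\mu q_\mu^\dagger q_\mu&=\tfrac25, & \sum_\mu q_\mu^\dagger \bar f q_\mu&=\tfrac1{25}\bar f,\nonumber\\
\sum_\mu h_\mu^\dagger h_\mu&=\tfrac35, & \sum_\mu h_\mu^\dagger f h_\mu&=\tfrac6{25}\bar f .
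\label{eq:one}
\end{align}
Indeed, the sums preserve tensor rank, and ranks above 2 vanish within $J$=1. By the Wigner--Eckart theorem it suffices to take $f=C_0$ and the state $m_J$=0, where $\bar f=2/5$.

From this state the $q_\mu$ reach each sublevel $|m_J|=0,1$ with weights $4/25$, $3/25$. There $\langle C_0\rangle=2/5$, $-1/5$. The $h_\mu$ reach each $J$=3 sublevel $|m_J|=0,1,2$ with weights $27/175$, $24/175$, $15/175$. There $\langle C_0\rangle=4/15$, $1/5$, 0. The total weights are $2/5$ and $3/5$, and the weighted sums are $2/125$ and $12/125$. This proves Eq.~(\ref{eq:one}).

Under a common rotation of ${\bf n}_i$ and ${\bf n}_j$, $V_{ij}$ is a tensor component of rank 4 \cite{VK}. Two $J$=1 molecules have total angular momentum $F=0,1,2$, so a rank-4 operator on them acts only within $F$=2 and is unique up to a factor. In particular, the projection $\bar V_{ij}$ has eigenvalues $k_m\Gamma_{ij}$ on $|F{=}2,m\rangle$ and vanishes on $F=0,1$.

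For the zero roton, $X_\mu=\sum_iq_{i\mu}$ and $X_\mu^\dagger=(-1)^\mu X_{-\mu}$. Stationarity gives $\langle[\bar U,X]X^\dagger\rangle=-\langle X[\bar U,X^\dagger]\rangle$, and hence
\begin{equation}
M_Z=\tfrac12\sum_\mu\langle[X_\mu^\dagger,[\bar U,X_\mu]]\rangle .
\label{eq:dc}
\end{equation}
Consider the terms in which both $q$'s belong to molecule $i$. By Eq.~(\ref{eq:one}) they multiply each part of $\bar U$ that involves $i$ by $\frac1{25}-\frac25=-\frac9{25}$. The sum over $i$ counts each field once and each bond twice, giving $-\frac9{25}(\Ecf+2\Eqq)$.

The other terms are $\sum_\mu[q_{j\mu}^\dagger,[\bar V_{ij},q_{i\mu}]]$ with $i\ne j$. This operator has rank 4, because the sum over $\mu$ is rotationally invariant. It is also a sum of products of a commutator $[q,q']$ on $i$ with one on $j$. In the Cartesian basis of $J$=1 the $q$'s are symmetric matrices. Their commutators are antisymmetric, and so are linear in ${\bf J}$. A product of two vectors has rank at most 2, so the operator vanishes. This proves Eq.~(\ref{eq:MZ}).

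For S$_0$(1), $X_\mu=\sum_ih_{i\mu}$. Excitations on different molecules are orthogonal, so $I_1=3N_1/5$. The single-molecule terms of $M$ in Eq.~(\ref{eq:def}) carry the factor $\frac6{25}-\frac35=-\frac9{25}$, and so add up to $M_Z$.

The remaining terms, $\sum_\mu h_{j\mu}^\dagger V_{ij}h_{i\mu}$, transfer the excitation from $i$ to $j$. They have rank 4 and therefore equal $\lambda\bar V_{ij}$ for a constant $\lambda$. Evaluate both sides with both molecules in $m_J$=1 along the bond, where $\bar V_{ij}=\Gamma_{ij}$. For $\mu=-2,\dots,2$ we have $|\langle3,1+\mu|C_\mu|1,1\rangle|^2=\frac3{175}(1,3,6,10,15)$. Thus
\[
\lambda=\tfrac{25}{6}\left(\tfrac{3}{175}\right)^2(1-36+216-400+225)=\tfrac{9}{1225}.
\]
Each bond occurs in both directions and together they add $18\Eqq/1225$.

For S$_0$(0), the single-molecule terms of $M$ cancel because $\sum_\mu|C_\mu|^2=1$. The transfer terms are angular averages of $V_{ij}$ times the scalar $P_2({\bf n}_i\cdot{\bf n}_j)$, and these vanish. This proves Eq.~(\ref{eq:S}), and Eq.~(\ref{eq:univ}) follows.

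{\it Concentration.} Let $E(x)$ be the configuration-averaged ground energy, so that $M_Z=-\frac{18}{25}E(x)$. A sample of concentration $x'<x$ is obtained by keeping each $J$=1 molecule independently with probability $x'/x$. Use the reduced density matrix of the retained molecules as a trial state. Each bond keeps its energy with probability $(x'/x)^2$, so $E(x')\le(x'/x)^2E(x)$. This is the stated monotonicity.

The upper bound in Eq.~(\ref{eq:x}) follows from $\bar V_{ij}\ge-4\Gamma_{ij}$. For the lower bound it now suffices to take $x=1$. Pair the two molecules of each primitive cell, which are nearest neighbors. Put each pair in an equal mixture of $|F{=}2,m{=}1\rangle$, $|F{=}2,m{=}{-1}\rangle$ and $|F{=}1,m{=}0\rangle$. Every molecule then has an isotropic density matrix, so bonds between different pairs contribute nothing. Each pair has energy $-8\Gamma/3$. Hence $E(1)\le-4N\Gamma/3$, as required.

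{\it Polarization.} Equation (\ref{eq:dc}) also holds for each $|\mu|$ separately. In a thermal state it is a sum of terms $\frac12(\rho_a-\rho_b)(E_b-E_a)|\langle b|X_\mu|a\rangle|^2$, with populations $\rho_a$. It is thus positive for every $T>0$ unless $[\bar U,X_\mu]=0$.

To first order in $1/T$ each $\mu$ contributes $\|[\bar U,X_\mu]\|^2/2T$, where $\|A\|^2={\rm tr}A^\dagger A/{\rm tr}\,1$. The commutator from each field or bond is traceless on every molecule it involves. Different fields and bonds are therefore orthogonal, and their contributions add. The axial field gives $2\Omega^2/25$ per molecule for each of $\mu=\pm1$, and zero otherwise.

For a bond we work in its own frame. There $X_\mu$ does not connect $F$=1 to $F=0,2$, by exchange symmetry. Its squared matrix elements, in units of $1/25$, are 8 between $F$=0 and any $F$=2 state. Within $F$=2 they are 1, 4 and 6 for $m=0\leftrightarrow\pm1$, $0\leftrightarrow\pm2$ and $\pm1\leftrightarrow\pm2$. All other transitions have zero frequency. Writing $\|[\bar V,X_\mu]\|^2=G_{|\mu|}\Gamma^2/25$, we find
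\begin{align*}
G_0&=\tfrac29(8\cdot36)=64,\\
G_1&=\tfrac29(8\cdot16+1\cdot100+6\cdot25)=84,\\
G_2&=\tfrac29(8\cdot1+4\cdot25)=24 .
\end{align*}
Decompose this diagonal matrix in $\mu$ into ranks 0, 2 and 4. For a bond at angle $\theta$ to $c$, its diagonal elements in the crystal frame are then
\[
56+\tfrac{100}{7}(2,1,-2)P_2(\cos\theta)-\tfrac{24}{7}(6,-4,1)P_4(\cos\theta).
\]
In ideal hcp half of the bonds have $\cos^2\theta=0$ and half have $2/3$. The means of $P_2$ and $P_4$ are 0 and $7/72$, which gives $(54,\frac{172}3,\frac{167}3)$. There are $6x$ bonds per $J$=1 molecule, and $|\mu|=1,2$ each occur twice. Equation (\ref{eq:pol}) follows.

These numbers give two independent checks of Eq.~(\ref{eq:MZ}). A pair in its ground state, $\Eqq=-4\Gamma$, has lines at $4\Gamma$, $5\Gamma$, $10\Gamma$ with weights $8/25$, $6/25$, $1/25$. Their first moment is $72\Gamma/25=-\frac{18}{25}\Eqq$. At high temperature $\Ecf=-2N_1\Omega^2/9T$ and $\Eqq=-420N_1x\Gamma^2/9T$, which reproduces the sum of the three lines of Eq.~(\ref{eq:pol}).

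{\it Isotope effect.} The level ${\cal E}_\alpha$ is the lowest one that is odd in $n_\alpha$ and even in the other two components. Write its wave function as $n_\alpha\phi(n_x^2,n_y^2,n_z^2)$, and take averages with the weight $3n_\alpha^2$. Polynomials $\phi$ of degree $l$ that are orthogonal to all lower degrees have $J=2l+1$. Define
\[
W=u-e_\alpha=\sum_\beta w_\beta n_\beta^2,\qquad w_\beta=\tfrac52e_\beta-e_\alpha ,
\]
and $m_k=\sum_\beta p_\beta w_\beta^k$, where $p_\alpha=3/5$ and the other two $p_\beta$ are $1/5$. Then $m_1=0$.

The $n_\beta^2$ have a Dirichlet distribution with parameters $5p_\beta/2$, so $\langle(1-zW)^{-5/2}\rangle=\prod_\beta(1-zw_\beta)^{-5p_\beta/2}$. Expanding in $z$ gives $\langle W\rangle=0$ and
\begin{align}
\sigma^2\equiv\langle W^2\rangle&=\tfrac27m_2=\tfrac5{14}s_2+\tfrac37e_\alpha^2,\nonumber\\
\sigma^2g\equiv\langle W^3\rangle&=\tfrac8{63}m_3=\tfrac37(s_3-s_2e_\alpha),\label{eq:mom}\\
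\langle W^4\rangle&=(16m_4+20m_2^2)/231 .\nonumber
\end{align}
The second line uses $e_\alpha^3=s_2e_\alpha/2+s_3/3$.

The normalized functions $\phi_0=1$ and $\phi_1=W/\sigma$ have $J$=1 and 3. They satisfy
\[
W\phi_0=\sigma\phi_1,\qquad W\phi_1=\sigma\phi_0+g\phi_1+\chi_3+\chi_5,
\]
where $\chi_J$ has angular momentum $J$ and $\chi_3\perp\phi_1$. The formulas $\langle W^2\rangle=\frac27m_2$ and $\langle W^3\rangle=\frac8{63}m_3$ hold for every linear polynomial of zero mean. Their multilinear forms show that the $J$=3 part of $W^2$ is $\frac49\sum_\beta(w_\beta^2-m_2)n_\beta^2$. Using also $\langle W^4\rangle$, the norms $r_J=\|\chi_J\|$ are
\begin{align}
r_3^2&=\tfrac{16}{81}\left(m_4/m_2-m_3^2/m_2^2-m_2\right),\nonumber\\
r_5^2&=\tfrac{40}{891}\,m_4/m_2+\tfrac{1340}{6237}\,m_2 .
\label{eq:r}
\end{align}

Put ${\cal E}_\alpha=2B+e_\alpha-d$. For $\Omega>0$ the variational principle gives $d>0$. The $w_\beta$ span an interval of length $5\Omega/2$, have zero mean and carry weights of at least $1/5$. Hence $|w_\beta|\le2\Omega$. For $\Omega\le5B$ it follows that $H-{\cal E}_\alpha$ is positive on the complement of $\phi_0$. Two successive Schur complements then give exactly
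\begin{equation}
d=\sigma^2/K,\qquad K=10B+g+d-\Lambda .
\label{eq:d}
\end{equation}
Here $\Lambda=\langle\chi|(H'-{\cal E}_\alpha)^{-1}|\chi\rangle$, $\chi=\chi_3+\chi_5$, and $H'$ is $H$ projected on the complement of $\phi_0$ and $\phi_1$.

The kinetic energy preserves this complement, and $w_{\min}\le W\le w_{\max}$. Since inversion reverses the order of positive operators,
\begin{gather}
L(w_{\max})\le\Lambda\le L(w_{\min}),\nonumber\\
L(\xi)=\frac{r_3^2}{10B+d+\xi}+\frac{r_5^2}{28B+d+\xi}.
\label{eq:L}
\end{gather}

We need four estimates that hold for every symmetry.

(i) From $s_2\le\frac23\Omega^2$ and $|e_\alpha|\le\frac23\Omega$ we get $\sigma^2\le\frac37\Omega^2$, that is, $m_2\le\frac32\Omega^2$.

(ii) Since $m_4/m_2\le4\Omega^2$, Eq.~(\ref{eq:r}) gives $r_5^2\le0.51\,\Omega^2$.

(iii) The quantity $m_4/m_2-m_3^2/m_2^2$ is the variance of $w_\beta$ under the weights $p_\beta w_\beta^2/m_2$, so it is at most $\frac14(5\Omega/2)^2$. The two extreme $w_\beta$ alone give $m_2\ge\frac1{10}(5\Omega/2)^2$. Hence $r_3^2\le\frac5{27}\Omega^2$.

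(iv) Let $w=w_{\max}$. The inequality $\sum_\beta p_\beta(w-w_\beta)(w_\beta+m_2/w)^2\ge0$ gives $m_3/m_2\le w-m_2/w$. A zero mean and a weight of at least $1/5$ at $w$ imply $m_2\ge w^2/4$, by the Cauchy--Schwarz inequality. Thus $m_3/m_2\le3w/4\le3\Omega/2$. The same argument applies to $-W$. As $g=\frac49m_3/m_2$, we obtain $|g|\le2\Omega/3$.

Now set $B=1$ and $\Omega\le5/2$, so that $w_{\min}\ge-5$. Equations (\ref{eq:d}) and (\ref{eq:L}) give in turn
\begin{gather*}
0\le\Lambda\le r_3^2/5+r_5^2/23\le0.06\,\Omega^2,\\
K\ge7.95,\qquad d\le0.054\,\Omega^2 .
\end{gather*}
Equation (\ref{eq:d}) can be rewritten identically as
\[
d=\frac{\sigma^2}{10}-\frac{\sigma^2g}{100}+\epsilon,\quad
\epsilon=\frac{\sigma^2}{10+g}\left[\frac{g^2}{100}+\frac{\Lambda-d}{K}\right].
\]
Since $\sigma^2/(10+g)\le9\Omega^2/175$, the estimates above yield
\[
-3.5\times10^{-4}\,\Omega^4\le\epsilon\le6.2\times10^{-4}\,\Omega^4 .
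\]
The values of $\epsilon$ for two levels therefore differ by less than $10^{-3}\Omega^4$. Inserting Eq.~(\ref{eq:mom}) and $e_\alpha+e_\beta=-e_\gamma$ proves Eq.~(\ref{eq:mass}).

For Eq.~(\ref{eq:iso}), write the $e$'s as $(0,t,1)\Omega$ minus their mean, with $0\le t\le1$. The three values of $3|e_\gamma(e_\alpha-e_\beta)|/\Omega^2$ are $t(2-t)$, $|2t-1|$ and $1-t^2$, and none exceeds 1. Subtract Eq.~(\ref{eq:mass}) at $B_{\rm D}$ and at $2B_{\rm D}$. With $s_2\le\frac23\Omega^2$ and the two remainders added, this gives Eq.~(\ref{eq:iso}).

In an axial field $r_3=0$. With upper signs when $m_J$=0 lies lowest, the other parameters are
\[
\begin{array}{c|cccc}
m_J&\sigma^2/\Omega^2&g/\Omega&r_5^2/\Omega^2&w_\beta/\Omega\\ \hline
0&3/7&\pm2/9&2500/6237&\mp1,\ \pm3/2\\
1&2/7&\mp2/3&2250/6237&\mp2,\ \pm1/2
\end{array}
\]
When $\Lambda$ is replaced by $L(\xi)$, the right side of $d=\sigma^2/K$ decreases with $d$. The true $d$ therefore lies between the solutions for $\xi=w_{\max}$ and $\xi=w_{\min}$. The frequency is $\omega=\Omega\pm(d_0-d_1)$, where the subscript is $|m_J|$.

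For example, $\Omega=3B$ with the upper signs gives $0.35352<d_0/B<0.35456$ and $0.31341<d_1/B<0.31478$. With $B=30$ cm$^{-1}$ this is the entry 91.16--91.24 cm$^{-1}$ of Table \ref{tab}. The other entries follow in the same way.

\end{document}
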